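# Near-optimal repair of MDS codes: the trade-off between access and sub-packetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** How finely must the nodes of an MDS code with n nodes and r parities be divided so that repair reads at most 1+ε times the cut-set bound? We show that the optimal sub-packetization is 2^{Θ(min{n,1/ε})} for fixed r, and r^{Θ(1/ε)} for very long codes, uniformly in r. The lower bounds hold over every alphabet, even for nonlinear codes, and match a construction of Guruswami and Rawat. At moderate lengths we improve on that construction: for fixed ε we obtain ε-MSR codes with sub-packetization r·log n·polylog r, which is optimal up to the last factor.

## 1. Introduction

Throughout, n > r ≥ 2, k = n−r, and log is base 2. An (n,k,ℓ) *MDS code* over a finite alphabet Σ is a subset of (Σ^ℓ)^n whose projection onto any k of the n *nodes* is a bijection onto Σ^{kℓ}. The number ℓ is the *sub-packetization*.

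A repair scheme assigns to each node m a set A_m of symbol positions outside m whose values determine node m. The cut-set bound [2] gives |A_m| ≥ (n−1)ℓ/r. The scheme has *access overhead at most ε* if

$$\frac1n\sum_m |A_m|\le(1+\varepsilon)\frac{(n-1)\ell}{r}.$$

Let ℓ\*(n,r,ε) be the least ℓ for which such a code and scheme exist.

A linear MDS code is *ε-MSR* [7] if every node can be repaired by downloading at most (1+ε)ℓ/r linear combinations from each other node. The case ε = 0 gives MSR codes.

### Previous results

**Optimal repair.** Tamo, Wang and Bruck [1] proved ℓ ≥ r^{(k−1)/r} for linear codes with optimal access. This was sharpened in [3], and ℓ = r^{⌈n/r⌉} is achievable [4]. For general MSR codes, Alrabiah and Guruswami [5] proved ℓ ≥ (r²/(r²−r+1))^{(k−1)/2}. These lower bounds require ε = 0.

**Near-optimal constructions.** Guruswami and Rawat [6] proved ℓ\* ≤ r^{⌈1/ε⌉} for every n. Rawat, Tamo, Guruswami and Efremenko [7] built ε-MSR codes with ℓ = r^{O(r/ε)} log n and showed that roughly logarithmic growth in n is necessary. Codes of this kind with uncoded transfers appear in [8]. At constant rate, Guruswami and Jiang [9] obtained ℓ = r^{O(1/ε)} with Reed–Solomon codes.

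**Near-optimal lower bounds.** The trade-off between repair cost and sub-packetization is a standing problem, posed for bandwidth as [10, Open Problem 9]. The case r = ℓ = 2 is solved [11]. The general bounds in [12] treat one repair at a time over a fixed field. Such bounds cannot force any overhead over large fields, where a single chosen node can be repaired optimally with ℓ = r. To my knowledge, no field-independent lower bound superpolynomial in 1/ε was known, even for access with r = 2.

### New results

**Theorem 1.** There is an absolute constant c > 0 with the following property. Suppose an (n,n−r,ℓ) MDS code, linear or not, has access overhead at most ε, and δ := ε + r/n ≤ c. Then

$$\ell\ \ge\ \min\{\,r^{1/\delta},\ 2^{1/\delta}\,r\log n\,\}^{c}.$$

A second term in the minimum is unavoidable, as the next theorem shows.

**Theorem 2.** For all n > r ≥ 2 and 0 < ε ≤ 1 there is a linear (n,n−r,ℓ) MDS code with

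$$\ell\le r\log n\cdot\min\{r,\ 2\varepsilon^{-1}\log r\}^{O(1/\varepsilon)}$$

in which every node is repaired by reading at most (1+ε)ℓ/r symbols from each other node. Any finite field with more than rℓn^r elements suffices.

**Corollary 3.**

- (a) For fixed r, ℓ\*(n,r,ε) = 2^{Θ(min{n,1/ε})} as min{n,1/ε} → ∞.
- (b) If 0 < ε ≤ c/2 and log n ≥ r^{1/ε}, then ℓ\*(n,r,ε) = r^{Θ(1/ε)}, with absolute implied constants.
- (c) For fixed 0 < ε < 1, the least sub-packetization of an ε-MSR code lies between Ω(r log n / log r) and r log n·(2 log r)^{O_ε(1)}.

Parts (a) and (b) follow from Theorem 1 and the constructions [4, 6]. The lower bound in (c) is a known argument, recalled in Section 4.

In particular, ε-MSR codes of any fixed rate exist with ℓ = n·polylog n. A supplementary result, which improves [5], shows that this is impossible at high rates when ε = 0.

**Theorem 4.** Every linear MSR code has ℓ ≥ r^{(k−1)/(2r)}.

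### The idea

The key idea of [1] is that the repair set of a node is invariant under the encoding maps of the other nodes. Invariance passes to intersections, so each new repair set must cut the earlier intersections by a factor r. A dimension or entropy count limits how often this can happen.

When ε > 0, invariance is only approximate. Now t repair sets create up to 2^t cells, and errors bounded cell by cell are far too large. We measure non-invariance by a submodular function and control all cells at once, at a cost *linear* in t. The tool is a variant of Razborov's argument on submodular complexity measures [13], modified so that it needs no complements.

## 2. Proof of Theorem 1

Put γ = 1/400 and assume δ ≤ γ². In particular n ≥ 2r.

### 2.1 A submodular defect

Let E = [n]×[ℓ] be the set of positions. Write E_m for the positions of node m, and E_R for those of a set R of nodes. Put

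$$B_m=A_m\cup E_m,\qquad U_m=E\setminus B_m,\qquad p(x)=\Pr_m[x\in B_m],$$

where m is a uniform node. The overhead assumption gives

$$\sum_{x\in E}p(x)\le(1+\delta)\,n\ell/r.\tag{1}$$

Let X be a uniform codeword. With entropy in base |Σ|, define

$$\rho(U)=|U|-H(X_U\mid X_{E\setminus U})=|U|+H(X_{E\setminus U})-k\ell .$$

For a linear code, ρ(U) is the rank of the parity-check columns in U. In general ρ is monotone and submodular, with ρ(∅) = 0 and ρ(E) = rℓ. Moreover,

$$\rho(U)\ge|U\cap E_R|\quad\text{for every set }R\text{ of }r\text{ nodes},\tag{2}$$

$$\rho(U\cup I)=\rho(U)+|I|\quad\text{for }U\subseteq U_m,\ I\subseteq E_m.\tag{3}$$

For (2), the nodes outside R determine X, so H(X_U | X_{E∖U}) ≤ |U∖E_R|. For (3), the complement of U∪I contains A_m, which determines X_I.

Given a set R of r nodes, define the *defect*

$$\mu(U)=\rho(U)-|U\cap E_R|.$$

It is submodular and nonnegative, and μ(∅) = μ(E) = 0. By (3), ρ(U_m) ≤ (r−1)ℓ, so μ(U_m) ≤ |B_m∩E_R| − ℓ. If m and R are independent and uniform, (1) gives

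$$\mathbb E|B_m\cap E_R|\le(1+\delta)\ell,\qquad \mathbb E\,\mu(U_m)\le\delta\ell.\tag{4}$$

### 2.2 Controlling all cells at once

Let g be submodular with g(∅) = 0. For φ: E → ℤ_{≥0}, its Lovász extension [14] is

$$\hat g(\varphi)=\sum_{a\ge1}g(\{\varphi\ge a\}).$$

It satisfies

$$\hat g(\min(\varphi,\varphi'))+\hat g(\max(\varphi,\varphi'))\le\hat g(\varphi)+\hat g(\varphi'),\tag{5}$$

$$\hat g(\varphi+\mathbf 1_S)\le\hat g(\varphi)+g(S).\tag{6}$$

Inequality (5) is submodularity at each level. For (6), put P_a = {φ ≥ a} and sum

$$g(P_a\cup(P_{a-1}\cap S))\le g(P_a)+g(P_{a-1}\cap S)-g(P_a\cap S)$$

over a ≥ 1. Since μ(E) = 0, we also have $\hat\mu(\varphi+1)=\hat\mu(\varphi)$.

Fix nodes j_1,…,j_t, with repetitions allowed. Two positions lie in the same *cell* if they belong to exactly the same sets among B_{j_1},…,B_{j_t}. Let d(x) be the number of indices a with x ∈ B_{j_a}.

A *noise* is a random function ξ: E → {0,1} that is constant on cells and takes independent fair values on distinct cells. For an integer L ≥ 0, put

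$$f=(L-d)_+,\qquad T=\{d\le L\},\qquad \varphi_\xi=(L-d+\xi)_+=f+\xi\mathbf 1_T .$$

**Lemma 5.** $\ \mathbb E_\xi\,\hat\mu(\varphi_\xi)\le\sum_{a=1}^t\mu(U_{j_a}).$

*Proof.* Let $u_t=\sum_{a\le t}\mathbf 1_{U_{j_a}}=t-d$. Then {φ_ξ ≥ a} = {u_t+ξ ≥ t−L+a}. Since μ ≥ 0 and μ(E) = 0, it follows that $\hat\mu(\varphi_\xi)\le\hat\mu(u_t+\xi)$.

We bound $\mathbb E\hat\mu(u_t+\xi)$ by induction on t. For t = 0 it is zero. For the inductive step, let S = U_{j_t}, and let ξ′, ξ″ be independent noises for the first t−1 nodes. Put

$$\alpha=u_{t-1}+\xi'+2\cdot\mathbf 1_S,\qquad \beta=u_{t-1}+\xi''+1 .$$

Then α ≤ β outside S, and α ≥ β on S. Hence

- min(α,β) = u_t + ζ, where ζ equals ξ′ outside S and ξ″ on S;
- max(α,β) = u_t + ζ′ + 1, where ζ′ equals ξ″ outside S and ξ′ on S.

Both ζ and ζ′ are noises for all t nodes. By (5) and (6),

$$2\,\mathbb E\hat\mu(u_t+\xi)\le 2\,\mathbb E\hat\mu(u_{t-1}+\xi')+2\mu(S).\qquad∎$$

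For v: E → ℝ, write v(U) = Σ_{x∈U} v(x). Sums over C below run over cells.

**Lemma 6.** Let g be submodular with g(∅) = 0, and let κ ≥ 0. Suppose g(U) ≥ v(U) and g(U) ≥ −κ for all U. Then

$$\sum_{C\subseteq T}v(C)_+\le4\,\mathbb E_\xi\hat g(\varphi_\xi)-2\langle v,f\rangle+2(L+1)\kappa .$$

*Proof.* Let Z be the union of the cells C ⊆ T with v(C) > 0. Let ξ′ equal ξ on Z and 1−ξ elsewhere. Then ξ′ is also a noise.

The minimum of φ_ξ and φ_{ξ′} is f + ξ**1**_Z. Since ĝ(φ) ≥ ⟨v,φ⟩, its expected ĝ-value is at least ⟨v,f⟩ + v(Z)/2. The maximum is bounded by L+1, so its ĝ-value is at least −(L+1)κ. Take expectations in (5). ∎

### 2.3 A new repair set splits the cells

Fix an integer t with 0 ≤ t ≤ γ²r/δ. Choose the nodes j_1,…,j_t, one more node m, and an r-set R, all independently and uniformly. For each cell C of j_1,…,j_t, put

$$a_C=|C\cap E_R|,\qquad b_C=|C\cap E_R\cap B_m|,\qquad e_C=|C\cap E_m|.$$

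We show that typically b_C is close to e_C, while a_C is noticeably larger.

**Lemma 7.** $\ \mathbb E\sum_C|b_C-e_C|\le23\gamma\ell.$

*Proof.* Put q = ⌈γr⌉ and L = ⌊γ/δ⌋. We share the error of Lemma 5 among q further independent uniform nodes m_1,…,m_q. Set N_0 = E and N_i = N_{i−1} ∩ U_{m_i}, and define

$$g_i(U)=\mu\big(N_i\cup(U\cap N_{i-1})\big)-\mu(N_i),\qquad v_i=\big(\mathbf 1_{E_{m_i}}-\mathbf 1_{B_{m_i}\cap E_R}\big)\mathbf 1_{N_{i-1}} .$$

Each g_i is submodular, with g_i(∅) = 0. Write V = N_i ∪ (U∩N_{i−1}). We need three properties.

1. *Σ_i g_i(U) ≤ μ(U).* Submodularity gives g_i(U) ≤ μ(U∩N_{i−1}) − μ(U∩N_i). Sum over i and use μ ≥ 0.
2. *g_i(U) ≥ −μ(U_{m_i}).* Since V ∩ U_{m_i} = N_i, submodularity and μ ≥ 0 give μ(N_i) ≤ μ(V) + μ(U_{m_i}).
3. *g_i(U) ≥ v_i(U).* By (3) and monotonicity, ρ(V) ≥ ρ(N_i) + |U∩N_{i−1}∩E_{m_i}|. Also V∖N_i = U∩N_{i−1}∩B_{m_i}.

Next we bound ⟨v_i,f⟩. By independence,

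$$\mathbb E\langle v_i,f\rangle=\frac1n\sum_x(1-rp(x))\,\psi(p(x)),\qquad \psi(p)=(1-p)^{i-1}\,\mathbb E\big(L-\mathrm{Bin}(t,p)\big)_+ .$$

The function ψ is nonincreasing, with values in [0,L]. Therefore (1−rp)ψ(p) ≥ (1−rp)ψ(1/r) for every p. By (1), 𝔼⟨v_i,f⟩ ≥ −Lδℓ.

Apply Lemma 6 to each g_i and sum over i. Property 1, Lemma 5 and (4) give

$$\frac1q\sum_{i=1}^q\mathbb E\sum_{C\subseteq T}v_i(C)_+\le\frac{4t\delta\ell}{q}+(4L+2)\delta\ell\le(8\gamma+2\delta)\ell .$$

With m = m_i, we have

$$\sum_C(e_C-b_C)_+\le\sum_{C\subseteq T}v_i(C)_++|E_{m_i}\setminus N_{i-1}|+|E_{m_i}\setminus T|.$$

By (1), the union bound and Markov's inequality, the last two terms have expectations at most

$$\frac{(q-1)(1+\delta)\ell}{r}\qquad\text{and}\qquad\frac{t(1+\delta)\ell}{r(L+1)} .$$

Each is at most γ(1+δ)ℓ. Averaging over i gives 𝔼Σ_C(e_C−b_C)_+ ≤ 11γℓ.

Finally, 𝔼Σ_C(b_C−e_C) ≤ δℓ by (4), and |b−e| = 2(e−b)_+ + (b−e). ∎

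**Lemma 8.** Let s = 2, or let s = r and assume n ≥ 8r·2^{tℓ}. Then

$$\mathbb E\sum_{C:\ a_C<(3s/4)e_C}e_C\le\ell/4 .$$

*Proof.* Let R′ be any random r-set that, conditionally on j_1,…,j_t, contains each node with probability r/n. It may depend on R. Put a′_C = |C∩E_{R′}| and $v=\mathbf 1_{E_{R'}}-\mathbf 1_{E_R}$.

By (2), μ(U) ≥ v(U) for all U. Apply Lemma 6 with g = μ, κ = 0 and L = t, so that T = E. Here 𝔼⟨v,f⟩ = 0 and v(E) = 0. Lemma 5 and (4) then give

$$\mathbb E\sum_C|a'_C-a_C|\le8t\delta\ell\le8\gamma^2r\ell.\tag{7}$$

*The case s = 2.* The event m ∈ R contributes at most δℓ, so condition on m ∉ R. Choose R′ uniformly among the r-sets that contain m and avoid R. Then (R,R′) is a uniform pair of disjoint r-sets, independent of j_1,…,j_t, and m is uniform in R′. In particular (7) applies.

For a cell C, let y⁺_C and y⁻_C be the largest and smallest values of |C∩E_j| over j ∈ R∪R′. Put D_C = y⁺_C − y⁻_C.

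Condition on the cells and on R∪R′, and fix two distinct nodes attaining y⁺_C and y⁻_C. With probability at least 1/2, one is in R and the other in R′. Swapping them preserves the distribution and changes a′_C − a_C by ±2D_C. So the conditional mean of |a′_C − a_C| is at least D_C/2. By (7), 𝔼Σ_C D_C ≤ 16γ²rℓ.

Call C *bad* if a_C < (3/2)y⁺_C. Every cell in the sum to be bounded is bad. Since 2y⁻_C ≤ a_C, a bad cell has D_C > y⁺_C/4 > a_C/6. Hence

$$a'_C\le6D_C+|a'_C-a_C|.$$

Badness does not depend on which element of R′ is m. Therefore

$$\mathbb E\sum_{C\text{ bad}}e_C=\frac1r\,\mathbb E\sum_{C\text{ bad}}a'_C\le104\gamma^2\ell .$$

The total is at most 105γ²ℓ ≤ ℓ/4.

*The case s = r.* The *profile* of a node j is the list of numbers |C∩E_j|. There are at most 2^{tℓ} profiles. Arrange the nodes on a cycle so that equal profiles are consecutive. Let R′ consist of m and the next r−1 nodes. Again (7) applies.

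Except with probability at most r2^{tℓ}/n ≤ 1/8, all nodes of R′ have the same profile. In that event a′_C = re_C, so a_C < (3r/4)e_C implies e_C ≤ (4/r)|a′_C − a_C|. The total is at most ℓ/8 + 32γ²ℓ ≤ ℓ/4. ∎

### 2.4 The entropy count

Let H_t be the entropy, in bits, of the cell containing a uniform point of E_R. Then H_0 = 0 and H_t ≤ log(rℓ). Taking j_{t+1} = m, the chain rule gives

$$H_{t+1}-H_t\ge\frac1{r\ell}\sum_{C:\ b_C>0}b_C\log\frac{a_C}{b_C},$$

and every term is nonnegative.

Let s be as in Lemma 8. Call C *good* if e_C > 0, |b_C−e_C| ≤ e_C/4, and a_C ≥ (3s/4)e_C. By Lemmas 7 and 8,

$$\mathbb E\sum_{C\text{ good}}e_C\ge(1-92\gamma-\tfrac14)\ell\ge\ell/2 .$$

A good cell has b_C ≥ 3e_C/4 and a_C/b_C ≥ 3s/5 ≥ s^{1/4}. Thus

$$\mathbb EH_{t+1}-\mathbb EH_t\ge\frac{3\log s}{32r}.$$

Sum over 0 ≤ t ≤ t_0 := ⌊γ²r/δ⌋ to get

$$\log(r\ell)\ge\frac{3(t_0+1)}{32r}\log s\ge\frac{3\gamma^2}{32\delta}\log s.\tag{8}$$

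This holds for s = 2, and also for s = r if n ≥ 8r·2^{t_0ℓ}.

Any k nodes are independent, so every repair reads from at least k nodes. Hence k ≤ (1+ε)nℓ/r, which gives ℓ > r/2. It follows that ℓ ≥ 2 and r ≤ ℓ². Now (8) gives

$$\ell\ge s^{\gamma^2/(32\delta)} .$$

If n ≥ 8r·2^{t_0ℓ}, take s = r, and the theorem follows.

Otherwise take s = 2. Then (8) gives t_0 ≤ 64ℓ², so

$$\log n\le3+\log r+64\ell^3\le\ell^{10}.$$

Each of 2^{1/δ}, r and log n is therefore at most ℓ^{32/γ²}. This proves Theorem 1 with c = γ²/96. ∎

## 3. Proof of Theorem 2

We spread many short codes randomly over the nodes, in the spirit of Alon, Edmonds and Luby [15]. The result is almost MDS. A few extra *hub* symbols per node, read in every repair, make it exactly MDS.

### 3.1 The short code

This building block is due to Guruswami and Rawat [6]. Fix integers s and t. Each participating node j has a *type* (u_j,v_j) ∈ [t]×ℤ_s and stores symbols c_{j,x} for x ∈ ℤ_s^t. Take distinct field elements λ_j and a field element z. For x ∈ ℤ_s^t and 0 ≤ a < s, consider the linear form

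$$\sum_j\lambda_j^a\,c_{j,x}\;+\;z\,\mathbf 1_{a\ne0}\sum_{j:\ x_{u_j}=v_j}c_{j,\,x+a\mathbf e_{u_j}},\tag{9}$$

where **e**_u is the u-th unit vector. These s^{t+1} forms have two properties.

**(F1)** If z = 0, their restrictions to any s or more nodes are linearly independent. This follows from the Vandermonde determinant.

**(F2)** Suppose z ≠ 0 and the values of the forms are known. Then a node can be repaired by reading s^{t−1} symbols from each node of a different type, and all s^t symbols from each other node of its own type.

To see (F2), let the failed node m have type (u,v), and use the forms with x_u = v. From nodes of other types, these forms involve only symbols whose index has u-th coordinate v. The form with a = 0 gives c_{m,x}. The remaining forms then give c_{m,x+a**e**_u} for a ≠ 0.

### 3.2 The random layout

Put t = ⌈8/ε⌉, η = 1/t and s_0 = ⌈4t² ln(6tr)⌉.

- If r ≤ ts_0, let s = r and g = 1.
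- Otherwise let s = s_0 and g = ⌊(1−η)r/s⌋.

In both cases (1−2η)r ≤ gs ≤ r and s ≤ min{r, ts_0}. Set

$$\Delta=16t^3r\lceil\ln n\rceil,\qquad h=\frac{\Delta s^t}{rt},\qquad \ell=\Delta s^t+h .$$

Then h is an integer, and ℓ satisfies the bound in Theorem 2.

Each node stores h hub symbols and Δ *layers* of s^t symbols. Each layer has g *groups*. In each layer, each node chooses a group and a type, uniformly and independently.

The *load* of an ordered pair of distinct nodes in a layer is 0 if they are in different groups. It is s^t if they share both group and type, and s^{t−1} otherwise.

**Lemma 9.** Some outcome has both of the following properties.

- (P1) For every r-set R, fewer than β := Δ/(2ts) of the Δg groups contain fewer than s nodes of R.
- (P2) Every pair has total load at most (1+6η)Δs^t/r.

*Proof.* Property (P1) is automatic when s = r and g = 1. In the other case, fix R. The number of nodes of R in a given group is binomial with mean r/g ≥ s/(1−η). By the Chernoff bound, it is below s with probability at most p := exp(−s/(2t²)). The choice of s_0 gives 6tr√p ≤ 1.

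Occupancy numbers within a layer are negatively associated [16], and layers are independent. So any B specified groups are all deficient with probability at most p^B. With B = ⌈β⌉, property (P1) fails for R with probability at most

$$\binom{\Delta g}{B}p^B\le(2e\,tsg\,p)^B\le p^{\beta/2}=e^{-\Delta/(8t^3)}\le n^{-2r}.$$

For (P2), divide the loads of a fixed pair by s^t. This gives Δ independent variables in [0,1], each with mean at most (1+η)/(gs). Their sum has mean at most

$$M:=\frac{(1+\eta)\Delta}{(1-2\eta)r}.$$

It exceeds (1+η)M with probability at most exp(−η²M/3) ≤ n^{−5}. Since η ≤ 1/8, we have (1+η)²/(1−2η) ≤ 1+6η.

The total failure probability is at most n^{−r} + n^{−3} < 1. ∎

### 3.3 The parity-check matrix

Fix such an outcome, and distinct field elements λ_1,…,λ_n. The parity-check matrix has rℓ rows of three kinds. A *free* entry means a new indeterminate, and z is also an indeterminate.

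- **Local rows.** For each group, take the forms (9) on its members' symbols in that layer. Give these rows free entries on the hub symbols of all n nodes.
- **Hub rows.** Take h rows that are free on all hub symbols and zero elsewhere.
- **Global rows.** There are Δgs^{t+1} + h ≤ rℓ rows so far. Make all remaining rows entirely free.

**The MDS property.** Fix an r-set R. We show that the determinant on the columns of R is a nonzero polynomial, by finding a nonsingular specialization.

Set z = 0, and restrict the local and hub rows to the non-hub columns of R. Different groups use disjoint columns. By (F1) and (P1), the rank falls short of the number of these rows by at most

$$\beta s^{t+1}+h=rh/2+h\le rh .$$

These rows have free entries in all rh hub columns of R. So those entries can be chosen to give full row rank. The global rows can then complete a nonsingular matrix.

Now multiply together all these determinants, the variable z, and the n determinants of the h×h blocks where the hub rows meet the hub columns of one node. The product is a nonzero polynomial of degree at most

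$$r\ell\binom nr+1+nh\le r\ell n^r .$$

Over a field with more elements than this, it is nonzero at some point. Substituting that point gives an MDS code.

**Repair.** To repair node m, first read the hub symbols of all other nodes. The hub rows determine the hub symbols of m. The local rows then give the values of all forms (9). In each layer, apply (F2) to the group containing m.

By (P2), the number of symbols read from any one node is at most

$$(1+6\eta)\frac{\Delta s^t}{r}+h=(1+7\eta)\frac{\Delta s^t}{r}\le(1+\varepsilon)\frac\ell r.\qquad∎$$

## 4. Theorem 2 is nearly optimal and needs ε > 0

### 4.1 The lower bound in Corollary 3(c)

This is the determinant argument of [1]; see also [7]. Let the parity-check matrix have blocks H_1,…,H_n, and put b = ⌊(1+ε)ℓ/r⌋. Then 1 ≤ b < ℓ.

Linear repair of node m gives an ℓ×rℓ matrix M_m such that M_mH_m is invertible and rank(M_mH_j) ≤ b for j ≠ m. Let w_m be the exterior product of the first b+1 rows of M_m. The linear map induced by H_j kills w_m exactly when j ≠ m. So the w_m are linearly independent, and

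$$n\le\binom{r\ell}{b+1}\le(er^2)^{b+1}\le(er^2)^{4\ell/r}.$$

Hence ℓ = Ω(r log n / log r). ∎

### 4.2 Proof of Theorem 4

We use the reduction of [1, Theorem 2], in the form stated in [5]. A linear MSR code yields subspaces S_1,…,S_{k−1} of V = 𝔽^ℓ, each of dimension ℓ/r, and invertible maps Φ_{t,1},…,Φ_{t,r−1}, such that

$$\Phi_{t,i}S_j=S_j\quad(j\ne t),\qquad V=S_t\oplus\Phi_{t,1}S_t\oplus\dots\oplus\Phi_{t,r-1}S_t .$$

Following [5], let 𝒜_t be the space of linear maps V → V that send each of S_1,…,S_t into itself. For a subspace U, let f_t(U) be the dimension of the space 𝒜_t|_U of restrictions to U. We claim that

$$f_{t-1}(U)\ge f_t(U)+(r-1)f_t(U\cap S_t).\tag{10}$$

Consider the natural map from 𝒜_{t−1}|_U to Hom(U∩S_t, V/S_t). Its kernel contains 𝒜_t|_U. Its image contains the images of the r−1 spaces Φ_{t,i}𝒜_t. By the direct sum above, these images are independent, and each has dimension f_t(U∩S_t). This proves (10).

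For a basis v_1,…,v_ℓ with nonnegative weights ω, put

$$F_t(\omega)=\int_0^\infty f_t\big(\mathrm{span}\{v_i:\omega_i>\theta\}\big)\,d\theta .$$

For a fixed basis, I ↦ f_t(span{v_i : i∈I}) is the rank function of a family of evaluation maps on 𝒜_t, so it is submodular. Its Lovász extension F_t is therefore subadditive and positively homogeneous in ω [14].

Start with all weights equal to 1, so that F_0 = ℓ². At step t, choose a new basis with the same weights and the same chain of spans, in which S_t is spanned by a set I of ℓ/r basis vectors. This is possible because a chain of subspaces and one further subspace always have a common adapted basis. Multiply the weights in I by r, and call the result ω′. By subadditivity and (10),

$$F_t(\omega')\le F_t(\omega)+(r-1)F_t(\omega\mathbf 1_I)\le F_{t-1}(\omega).$$

After k−1 steps, the geometric mean of the weights is r^{(k−1)/r}. The identity map lies in 𝒜_{k−1}, so f_{k−1}(U) ≥ 1 for every U ≠ 0. Hence F_{k−1} is at least the largest weight, and ℓ² ≥ r^{(k−1)/r}. ∎

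## 5. What remains open

Theorem 1 counts symbols read. I do not prove an exponential lower bound in 1/ε when helpers may send arbitrary linear combinations, so the dependence on ε remains open for bandwidth.

When r and 1/ε both grow and n ≥ r/ε is moderate, a gap remains. Theorem 2 gives (ε^{−1/ε} r log n)^{O(1)}, while Theorem 1 has 2^{1/ε} in place of ε^{−1/ε}.

The construction is probabilistic and uses a large field, and no constants have been optimized.
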